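# ARITHMETIC PAINLEVÉ VI AND A THEOREM OF THE KERNEL FOR VARYING $p$

Claude

*Autonomous unpublished manuscript*

ABSTRACT. *At each good prime $p$, the universal vector extension of an abelian variety of dimension $g$ carries a first order arithmetic differential equation $\phi(x)=\mathrm{Fr}(x)$. We prove that an algebraic point of infinite order satisfies it modulo $p^e$ only for a set of primes of upper density $O(e^{-1/(3g+2)})$. For elliptic curves we obtain a similar bound for a Hamiltonian form of the Painlevé VI equation of Buium and Manin, with arbitrary algebraic parameters.*

## Introduction and brief summary

An arithmetic differential equation in the sense of [Bu05] involves a single prime. An equation of geometric origin over a number field has a version at almost every prime, and one can ask which algebraic points come close to satisfying many of these versions at once. This is a global counterpart of the problem of constants discussed in [BuMa13].

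We study this question for the arithmetic analog of the Gauss–Manin connection on the universal vector extension of an arbitrary abelian variety. The algebraization theorems of Chudnovsky, André and Bost apply when the set of primes has density close to one. We treat sets of any positive density $\delta$, at the price of working modulo $p^e$ with $e$ polynomial in $1/\delta$. The exponent $e$ does not depend on $p$. In particular, the vector of $p$-adic abelian integrals of the first and second kind at a non-torsion algebraic point has valuation bounded above outside a set of primes of arbitrarily small density.

Sec. 1 collects the background. In sec. 2 we write the arithmetic PVI as a Hamiltonian system on the classical phase space, and state the theorems. The proof occupies sec. 3–5: an interpolation determinant is shown to be non-zero, to be highly divisible by each prime in question, and to have small height. The main point is Lemma 4.2. The crystalline Frobenius need not be algebraic, but modulo $p^k$ its degree along the fibres of the extension is $O(k)$, uniformly in $p$.

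Our results concern points of the phase space, so position and momentum must both be algebraic. We do not settle the Wieferich problem for the position alone: see 5.3.

## 1. Universal vector extensions: background

**1.1. Notation.** For a prime $p\ge5$, put $R=W(\overline{\mathbf F}_p)$ and let $\phi$ be its Frobenius automorphism. A superscript $\phi$ denotes base change by $\phi$. For an $R$-scheme $X$ we thus have a map $\phi:X(R)\to X^\phi(R)$.

**1.2. The extension.** Let $A$ be an abelian scheme of relative dimension $g$, with universal vector extension
$$0\to V\to G\xrightarrow{\ \pi\ }A\to0 .$$
Every extension of $A$ by a vector group receives a unique morphism of extensions from $G$ ([MaMe74], Chapter I). Over a field of characteristic zero, $\mathrm{Hom}(G,\mathbf G_a)=0$. The Lie algebra $\mathfrak g$ of $G$ is dual to $H^1_{dR}(A)$, and we regard $V$ as a submodule of it.

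Let $\mathcal F_d\subset\pi_*\mathcal O_G$ be the sheaf of functions of degree $\le d$ along the fibres. It is an iterated extension of $\binom{d+g}{g}$ copies of $\mathcal O_A$. Over a field, ample line bundles on $A$ have no higher cohomology ([Mu70], §16), and therefore neither do their tensor products with $\mathcal F_d$.

**1.3. Frobenius.** We use the crystalline nature of $G$ in the following form ([MaMe74], Chapter II). A homomorphism between the reductions of two abelian schemes over $R$ induces a homomorphism between the $p$-adic completions of their universal extensions, lifting the one induced modulo $p$. This construction is additive, respects composition and base change by $\phi$, and gives the usual map when the homomorphism lifts to $R$. On Lie algebras it gives the transpose of the map on crystalline $H^1$.

The relative Frobenius therefore induces
$$\mathrm{Fr}:\widehat G\to\widehat G^\phi,\qquad F:=\mathrm{Lie}(\mathrm{Fr}):\mathfrak g\to\mathfrak g^\phi .$$
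Modulo $p$, the map $\mathrm{Fr}$ covers the relative Frobenius of $A$ and restricts to a linear map $V\to V^\phi$. In particular $F\mathfrak g\subset V^\phi+p\mathfrak g^\phi$.

**1.4. Logarithm.** Choose an affine neighbourhood $U$ of $0$ in $A$, étale coordinates $u=(u_1,\dots,u_g)$ on $U$ vanishing at $0$, and a section of $\pi$ over $U$ passing through $0$. Then $\pi^{-1}U=U\times V$. Denote the second coordinate by $f$. In characteristic zero, the logarithm on the completion of $G$ along $V$ is
$$\mathrm{Log}(u,f)=f+\sum_{\mu\ne0}\mathbf L_\mu u^\mu . \tag{1.1}$$
Its differential is the Maurer–Cartan form, which is regular on $\pi^{-1}U$. Hence, over $R$, the vectors $|\mu|\mathbf L_\mu$ are integral.

Let $B$ be a $p$-adically complete flat $R$-algebra. Denote by $G^\circ(B)$ the group of points $(u,f)$ with $u$ nilpotent modulo $p$. The series (1.1) defines a homomorphism $G^\circ(B)\to\mathfrak g\otimes B[1/p]$. For $e\ge1$ it identifies the points congruent to $0$ modulo $p^e$ with $p^e\mathfrak g\otimes B$; the inverse is $\exp$. We have
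$$\mathrm{Log}\,\mathrm{Fr}(w)=F\,\mathrm{Log}\,w,\qquad w\in G^\circ(B). \tag{1.2}$$
Indeed, this holds when $w\equiv0\bmod p$, and every $w$ has a multiple $p^iw$ of this kind.

For $B=R$, the logarithm identifies $G^\circ(R)$ with $V+p\mathfrak g$, and it preserves congruences modulo $p^e$ in both directions. Since $G(R)/G^\circ(R)$ is a torsion group, $\mathrm{Log}$ and (1.2) extend to $G(R)$. For any $x\in G(R)$, the point $\phi(x)-\mathrm{Fr}(x)$ lies in $(G^\phi)^\circ(R)$, and its logarithm is $\phi(\mathrm{Log}\,x)-F\,\mathrm{Log}\,x$.

## 2. Painlevé VI on its phase space and the problem of constants

**2.1. Classical case.** For a non-constant pencil of elliptic curves, $G$ is the twisted cotangent bundle which serves as the phase space of PVI in [Ma96]. The Gauss–Manin connection on $G$ gives Picard's case of the equation. The other cases arise by adding a force along the fibres of $\pi$. By Manin's theorem of the kernel ([Ma63], [Co90]), the algebraic horizontal sections are those of finite order.

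**2.2. Arithmetical case.** For any abelian scheme over $R$, we take as the analog of horizontality the equation
$$\phi(x)=\mathrm{Fr}(x),\qquad x\in G(R). \tag{2.1}$$
All points of finite order satisfy it, because $(G^\phi)^\circ(R)$ has no torsion.

Now let $A=E$ be an elliptic curve with Weierstrass coordinates $\wp,\wp'$, the form $\omega=d\wp/\wp'$, and the points $P_0,\dots,P_3$ killed by two. Identify $V$ with $R\omega$. As in [BuMa13], put $r(P)=\sum_j\alpha_j\wp'(P+P_j)$. Consider the system
$$\phi\bigl(x-r(P)\,\omega\bigr)=\mathrm{Fr}(x),\qquad P=\pi(x), \tag{2.2}$$
where $P$ is not congruent to any $P_j$ modulo $p$. Choose $\varepsilon\in\mathfrak g$ lifting the vector field dual to $\omega$, and write
$$F\varepsilon=pa\,\varepsilon^\phi+b\,\omega^\phi,\qquad F\omega=p\beta\,\varepsilon^\phi+\gamma\,\omega^\phi .$$
Let $\eta$ be the invariant 2-form on $G$ with $\eta(\varepsilon,\omega)=1$.

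**2.2.1. Proposition.** *a) The system (2.2) has the form $\phi(x)=\Phi(x)$, where $\Phi^*\eta^\phi=p\eta$.*

*b) Assume that $E$ has no lift of Frobenius, and let $\psi$ be its canonical $\delta$-character of order two. Then (2.2) implies*
$$\psi(P)=\phi(\beta\,r(P)). \tag{2.3}$$
*This is the equation (3.6) of [BuMa13], in its Frobenius twisted version, with parameters $\beta\alpha_j$. If $\beta$ is a unit, each solution of (2.3) comes from exactly one solution of (2.2).*

**Proof.** a) Put $\Phi(x)=\mathrm{Fr}(x)+r^\phi(\pi\,\mathrm{Fr}(x))\,\omega^\phi$. A translation along the fibres by a function on the base preserves $\eta^\phi$. Moreover $\det F=p$, the degree of Frobenius.

b) We have $\beta\ne0$, since otherwise $\mathrm{Fr}$ would descend to $E$. Write
$$\mathrm{Log}\,x=L\varepsilon+M\omega,\qquad \mathrm{Log}(\phi(x)-\mathrm{Fr}(x))=p\psi_1\varepsilon^\phi+\psi_2\omega^\phi .$$
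By 1.4, $\psi_1$ and $\psi_2$ are $\delta$-characters of $G$ of order one, and
$$p\psi_1=\phi(L)-paL-p\beta M,\qquad\psi_2=\phi(M)-bL-\gamma M .$$
Put $\lambda_0=\phi(\beta)/\beta$ and $\lambda_1=-p\phi(a)-\gamma\lambda_0$. Since $a\gamma-b\beta=1$,
$$\phi(\psi_1)+\phi(\beta)\psi_2-\gamma\lambda_0\psi_1=\tfrac1p\bigl(\phi^2(L)+\lambda_1\phi(L)+p\lambda_0L\bigr).$$
This expression depends only on $P$, so it is a $\delta$-character of $E$ of order two. Such characters form a free module of rank one ([Bu95]), and comparison of the leading terms shows that ours is $\psi$.

The system (2.2) reads $\psi_1=0$, $\psi_2=\phi(r(P))$, which gives (2.3). For the converse, note that $\psi_1(x+c\omega)=\psi_1(x)-\beta c$. If $\beta$ is a unit, $P$ therefore has exactly one lift with $\psi_1=0$, and for this lift (2.3) gives $\psi_2=\phi(r(P))$. ∎

The relation between $\delta$-characters and $G$ is studied in general in [BoSa19] and [Pa26].

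**2.3. Varying the prime.** From now on $A$ is an abelian variety over a finite Galois extension $K$ of $\mathbf Q$. We always discard finitely many primes, including the ramified ones and those of bad reduction. An embedding $\iota:K\to R[1/p]$ *has Frobenius* $\sigma\in\mathrm{Gal}(K/\mathbf Q)$ if $\phi\iota=\iota\sigma$. We say that a congruence *holds at $p$* if it holds for at least one embedding.

**2.4. Theorem.** *Let $x\in G(K)$ have infinite order. There is a constant $C$ such that, for every $e\ge1$, the primes $p$ at which*
$$\phi(x)\equiv\mathrm{Fr}(x)\bmod p^e$$
*holds have upper density at most $Ce^{-1/(3g+2)}$.*

**2.4.1. Corollary.** *The same bound holds for the primes at which $\mathrm{Log}\,x\equiv0\bmod p^e$, and for the primes at which $x$ modulo $p^e$ has order prime to $p$.*

Indeed, the second condition implies the first, and by 1.4 the first implies the congruence of the theorem. It follows that for any function $e(p)\to\infty$, the valuation of $\mathrm{Log}\,x$ is less than $e(p)$ on a set of primes of density one.

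The coordinates of $\mathrm{Log}\,x$ are the $p$-adic integrals of the first and second kind from $0$ to $\pi(x)$ (cf. [Co85]). Changing the lift $x$ of $\pi(x)$ adds arbitrary algebraic constants to those of the second kind.

**2.5. Theorem.** *Let $E$, the $P_j$, the $\alpha_j$ and $x\in G(K)$ be defined over $K$, with $2\pi(x)\ne0$. If $x$ has finite order and $r(\pi(x))=0$, then $x$ solves (2.2) at all large primes. In every other case, the primes at which (2.2) holds modulo $p^e$ have upper density $O(e^{-1/5})$.*

Both theorems follow from a statement about two points.

**2.6. Theorem.** *Let $\sigma\in\mathrm{Gal}(K/\mathbf Q)$, $x\in G(K)$ and $x'\in G^\sigma(K)$. Assume that $\pi(x)$ has infinite order. Let $\Sigma_e$ be the set of primes $p$ such that*
$$\mathrm{Fr}(x)\equiv x'\bmod p^e$$
*for some embedding with Frobenius $\sigma$. Then $\Sigma_e$ has upper density $O(e^{-1/(3g+2)})$.*

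**2.7. Deduction of Theorems 2.4 and 2.5.** We may treat each $\sigma$ separately. If $P=\pi(x)$ has infinite order, apply Theorem 2.6 to $x'=\sigma(x)$, respectively to $x'=\sigma(x-r(P)\omega)$.

Suppose that $P$ has finite order. Then $x=x_0+v$, where $x_0$ has finite order and $v\in V(K)$. The point $x_0$ satisfies (2.1). Let $m$ be the order of $\sigma$, put $q=p^m$, and let $F_q$ be the endomorphism of $\mathfrak g$ induced by the $q$-Frobenius.

In Theorem 2.4 we have $v\neq0$ and $Fv\equiv\phi(v)$, so $F_qv\equiv v\bmod p^e$. The characteristic polynomial of $F_q$ takes the value $\#A(\mathbf F_q)\le(1+\sqrt q)^{2g}$ at $1$, and this integer kills $v$ modulo $p^e$. For $e>g[K:\mathbf Q]$, only finitely many $p$ remain.

In Theorem 2.5 write $v=c\omega$. The congruence becomes $cF\omega\equiv\phi(c-r(P))\omega^\phi$, which settles the case $c=0$. If $c\ne0$, iteration gives $F_q\omega\equiv\kappa\omega$ with $\kappa\in K$ independent of $p$. Hence
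$$\kappa^2-a_q\kappa+q\equiv0\bmod p^e,\qquad|a_q|\le2\sqrt q .$$
The left side has bounded denominator and norm $O(q^{[K:\mathbf Q]})$, while the prime ideal in question has norm $q$. For $e>[K:\mathbf Q]$ and large $p$ the left side must therefore vanish. This forces $|\kappa|^2=q$, which can happen for only one $p$. ∎

**2.8. Earlier work.** The group $G$ classifies flat line bundles on the dual abelian variety, and (2.1) modulo $p$ expresses the vanishing of the $p$-curvature. Thus, for $e=1$, the rank one case of Grothendieck's conjecture ([ChCh85], [An04], [Bo01]) says that the congruence of Theorem 2.4 cannot hold for almost all primes and all embeddings. The refinements in [He12] and [Ta18] still need a set of primes of large density.

At a single prime, Liouville's inequality and the theory of linear forms in logarithms (cf. [FuPh15]) give bounds for $e$ which grow with $p$. The results of [Si88] on elliptic Wieferich primes assume the $abc$ conjecture.

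The proof below uses interpolation determinants in the manner of Laurent [La91] and Philippon's method for zero estimates [Ph86]. The use of two variables of very different degrees comes from the Thue–Siegel–Dyson method. Summing Frobenius congruences over a range of primes goes back to Dobrowolski [Do79] and to [ChCh85].

## 3. A zero estimate

**3.1. Reductions and notation.** We may assume that $\Sigma_1$ is infinite. Reduction modulo its primes then gives $\pi(x')=\sigma(\pi(x))$. After enlarging $K$, we can map $A$ onto a geometrically simple abelian variety in which $\pi(x)$ still has infinite order. By 1.3 the congruences pass to this quotient, and $\sigma$ has only finitely many lifts to the larger field. So we assume that *$A$ is geometrically simple*.

A dash will denote conjugation by $\sigma$, as in $A',G',\mathfrak g',u',f'$; the only exception is the given point $x'$. Both $\pi(x)$ and $\pi(x')$ have infinite order.

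Choose a symmetric very ample line bundle $\mathcal L$ on $A$ such that $\mathcal H=\mathcal L\otimes\mathcal O(1)$ is very ample on the compactification $\overline G=\mathrm{Proj}\bigoplus_d\mathcal F_d$. Put
$$W(n,d,h)=\Gamma(A,\mathcal L^n\otimes\mathcal F_d)\otimes\{\text{polynomials of degree}\le h\text{ on }\mathfrak g\},$$
and define $W'(n,d,h)$ similarly. We view the elements of $W(n,d,h)$ as sections on $G\times\mathfrak g$. With $\chi=\dim\Gamma(A,\mathcal L)$,
$$\dim W(n,d,h)=\chi\,n^g\binom{d+g}{g}\binom{h+2g}{2g}. \tag{3.1}$$

Below, $h$ is a large integer and $n$ is large in terms of $h$. The constants implied by $\ll$ are independent of $h$ and $n$.

**3.2. Lemma.** *There is $c_1>0$ with the following property. For $k=\lfloor c_1h^3\rfloor$, there exists a non-zero $\Pi\in W'(h,h,h)$ whose expansion*
$$\Pi(w',\mathrm{Log}\,w')\in K[f'][[u']],\qquad w'=(u',f'),$$
*lies in the ideal $(u')^k$.*

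**Proof.** The expansion has degree $\le2h$ in $f'$, so there are at most $k^g(2h+1)^g$ linear conditions. By (3.1) there are $\gg h^{4g}$ unknowns. ∎

**3.3. The evaluation map.** For a large constant $C_1$, put
$$S=\lceil h^{2g/(2g+1)}\rceil,\quad\tau=\lceil C_1h^2S^{-1/g}\rceil,\quad T=\tau n,\quad T'=\lfloor k/4\rfloor,\quad D=2h+4k,$$
$$\mathbf W=W(n,D,2h)\otimes W'(4h,D,2h),\qquad N=\dim\mathbf W .$$
For $0\le j<S$, trivialize $\mathcal L$ near $j\pi(x)$ and $\mathcal L'$ near $j\pi(x')$, independently of $n$. For $Q\in\mathbf W$, let $\mathrm{jet}_j(Q)$ be the class of
$$Q(jx+w,\ \mathrm{Log}\,w;\ jx'+w',\ \mathrm{Log}\,w')\in K[f,f'][[u,u']]$$
modulo $(u)^T+(u')^{T'}$.

**3.4. Proposition.** *If $C_1$, then $h$, then $n$ are chosen large enough, the map $Q\mapsto(\mathrm{jet}_jQ)_{0\le j<S}$ is injective on $\mathbf W$.*

**Proof.** We work over $\mathbf C$. Consider the group $\mathbf X=G\times\mathfrak g\times G'\times\mathfrak g'$ of dimension $8g$, its point $\mathbf x=(x,0,x',0)$, and the spaces of invariant vector fields
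$$\mathfrak l=\{(\xi,\xi,0,0)\},\qquad\mathfrak l'=\{(0,0,\xi',\xi')\}.$$
These fields are tangent to the translates of the graph of $\mathrm{Log}$. Suppose that the kernel is non-zero.

*a) The degree along the fibres.* For $v\in V$ and $v'\in V'$, the fields $(v,v,0,0)$ and $(0,0,v',v')$ act on $\mathbf W$ as commuting nilpotent operators. On the jets they act by differentiation in $f$ and $f'$, so they preserve the kernel. Choose $Q\ne0$ in the kernel and killed by all of them.

On this $Q$, differentiation along $V\subset G$ agrees up to sign with differentiation along $V\subset\mathfrak g$, and similarly for $V'$. Hence
$$Q\in W(n,2h,2h)\otimes W'(4h,2h,2h).$$

*b) The subgroup.* Let $T_0,T_0',S_0$ be the integer parts of $(T-1)/8g$, $(T'-1)/8g$, $(S-1)/8g$. For $0\le i\le8g$, let $I_i$ be the ideal sheaf on $\mathbf X$ generated by the functions $\mathbf z\mapsto(\Delta Q)(\mathbf z+j\mathbf x)$. Here $0\le j\le iS_0$, and $\Delta$ has order $\le iT_0$ along $\mathfrak l$ and order $\le iT_0'$ along $\mathfrak l'$. This ideal does not depend on local trivializations.

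The zero sets $Z_i$ decrease, $Z_0\ne\mathbf X$, and $0\in Z_{8g}$. So for some $i<8g$ the sets $Z_i$ and $Z_{i+1}$ have the same dimension, and they share a component $Z$ of this dimension. Let $H\ne\mathbf X$ be the identity component of the stabilizer of $Z$. Let $I$ be the sum of the pullbacks of $I_i$ under translation by all points of $Z$. Its zero set $\{\mathbf z:\mathbf z+Z\subset Z_i\}$ is a finite union of cosets of $H$.

Let $\ell$ and $\ell+\ell'$ be the dimensions of the images of $\mathfrak l$ and $\mathfrak l+\mathfrak l'$ in $\mathrm{Lie}(\mathbf X/H)$. Since $Z\subset Z_{i+1}$, all derivatives of elements of $I$ of orders $\le T_0$ along $\mathfrak l$ and $\le T'_0$ along $\mathfrak l'$ vanish on $j\mathbf x+H$ for $0\le j\le S_0$. Hence the length of $\mathcal O/I$ along each of these cosets is at least
$$\binom{T_0+\ell}{\ell}\binom{T_0'+\ell'}{\ell'}\gg T^\ell\,T'^{\ell'} .$$

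*c) Bézout's inequality.* We claim that $I$ is generated by elements of $W(2n,2h,2h)\otimes W'(8h,2h,2h)$.

Let $\vartheta$ be a section of the symmetric bundle $\mathcal A=\mathcal L^n\boxtimes\mathcal L'^{4h}$ on $A\times A'$. By the theorem of the cube, $Q(\mathbf z+\mathbf w)\,\vartheta(\mathbf z-\mathbf w)$ is a section of the pullback of $\mathcal A^2\boxtimes\mathcal A^2$. Its derivatives with respect to $\mathbf w$, taken at a fixed point, lie in the stated space. As $\vartheta$ varies, Leibniz's rule shows that they generate the same ideal as the corresponding translated derivatives of $Q$. This proves the claim.

The generators are sections of the very ample bundle $\mathcal E=\mathcal H^{2n}\boxtimes\mathcal H_2^{8h}$, where $\mathcal H_2=\mathcal O(1)\boxtimes\mathcal H'\boxtimes\mathcal O(1)$ on $\mathbf P^{2g}\times\overline G{}'\times\mathbf P^{2g}$. The $\mathcal E$-degree of $\mathbf X$ is $\ll n^{2g}h^{6g}$.

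Let $c$ be the codimension of $H$ in $\mathbf X$, and let $a$ be the codimension of its projection in $G$. On the closure of a coset of $H$, the intersection number $\mathcal H^{2g-a}\cdot\mathcal H_2^{6g+a-c}$ is positive. So the coset has degree at least $n^{2g-a}h^{6g+a-c}$.

Take $c$ generic linear combinations of the generators. They meet properly on the smooth variety $\mathbf X$. If $\nu$ is the number of distinct cosets $j\mathbf x+H$ with $0\le j\le S_0$, Bézout's inequality gives
$$\nu\,T^\ell\,T'^{\ell'}\ll n^ah^{c-a}. \tag{3.2}$$
The space $\mathfrak l$ projects onto $\mathrm{Lie}\,G$, so $\ell\ge a$. Since $T\ge n$ and $n$ is large, (3.2) forces $\ell=a$.

*d) The possible subgroups.* Let $A_H$ be the image of $H$ in $A\times A'$, and let $b$ be its codimension. The group $H$ is an extension of $A_H$ by a vector group, so it receives a map from the universal extension of $A_H$. The components of this map in $\mathfrak g$ and $\mathfrak g'$ vanish. Its component in $G\times G'$ is the canonical map, whose differential is injective.

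Thus $\mathrm{Lie}\,H$ contains a subspace of dimension $4g-2b$ which meets $\mathfrak l+\mathfrak l'$ trivially. It follows that $c\le\ell+\ell'+2b$. Since $T'\gg h^3$, (3.2) becomes
$$\nu\,\tau^a\,h^{2\ell'}\ll h^{2b}, \tag{3.3}$$
with a constant independent of $C_1$. Note also that $\ell'\ge g$ whenever $A_H$ projects to zero in $A'$. As $A$ and $A'$ are simple, two cases remain.

Suppose that $A_H$ projects to zero in $A$. Then $a\ge g$ and $\nu=S_0+1$. Either $b=g$, or else $b=2g$ and $\ell'\ge g$. In both situations (3.3) gives $S\tau^g\ll h^{2g}$, which is false for large $C_1$.

Suppose that $A_H$ projects onto $A$. Then $H$ projects onto $G$, so $\ell=a=0$. Therefore $\mathfrak l\subset\mathrm{Lie}\,H$ and $A_H\supset A\times0$. If $A_H=A\times0$, then $b=g\le\ell'$ and $\nu=S_0+1$, and (3.3) gives $S\ll1$, which is false for large $h$. If $A_H=A\times A'$, then $b=0$, and (3.3) gives $\ell'=0$. Hence $c=0$, contradicting $H\ne\mathbf X$. ∎

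## 4. Frobenius congruences

In this section $h$ is fixed, and $p\in\Sigma_k$ satisfies
$$n/8h<p\le n/4h. \tag{4.1}$$
Choose an embedding with Frobenius $\sigma$ for which $\mathrm{Fr}(x)\equiv x'\bmod p^k$. It identifies $G'$ with $G^\phi$.

Since $n$ is large, so is $p$. We may therefore assume that the coordinates and trivializations extend over $R$, and that $\Pi$ is integral and non-zero modulo $p$. For large $h$ we also have
$$T/p\le8h\tau\le k/4,\qquad T<p^2,\qquad T'<p. \tag{4.2}$$
Let $\Lambda\subset\mathbf W\otimes_KR[1/p]$ be the lattice of integral sections. The valuation of a jet is the least valuation of its coefficients.

**4.1. Proposition.** *The jets of every element of $\Lambda$ have valuation $\ge-2h$. There is a basis of $\Lambda$ in which at least $2^{-8g}N$ elements have all their jets of valuation $\ge k/4$.*

These elements will be multiples of the pullback of $\Pi$ by $\theta(z,z')=\mathrm{Fr}(z)-z'$. We must first show that such multiples exist in $\Lambda$ modulo $p^k$.

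Let $Y$ be $A\times A'$ over $R/p^k$, and let $Y_0$ be its reduction modulo $p$. Denote by $\mathcal R$ the direct image on $Y$ of the structure sheaf of $G\times G'$ modulo $p^k$. Put
$$\mathcal R_d=\mathcal F_d\boxtimes\mathcal F'_d,\qquad\mathcal S_d=\sum_{i\ge0}p^i\mathcal R_{d+2i}\subset\mathcal R .$$
Then $\mathcal S_d\mathcal S_{d'}\subset\mathcal S_{d+d'}$ and $\mathcal S_d\subset\mathcal R_{d+2k}$.

Let $\theta_\pm:Y_0\to A'\bmod p$ be the maps $(P,P')\mapsto\mathrm{Frob}(P)\pm P'$. Modulo $p$, the map $\theta$ covers $\theta_-$.

**4.2. Lemma.** *Pullback by $\theta$ sends local sections of $\mathcal F'_d$ to local sections of $\mathcal S_d$.*

**Proof.** We compute over $R$ and reduce at the end. For $v\in V$ write $Fv=F_0v+pF_1v$, with linear maps $F_0:V\to V'$ and $F_1:V\to\mathfrak g'$. By 1.3, $\mathrm{Fr}(v)\equiv F_0v\bmod p$. Hence, by (1.2),
$$\mathrm{Fr}(v)=F_0v+\exp(pF_1v).$$
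Choose local sections $s,s'$ of $G\to A$ and $G'\to A'$, and write $z=s+v$, $z'=s'+v'$. Then
$$\theta(z,z')=w_0+\exp(pF_1v),\qquad w_0=(\mathrm{Fr}(s)-s')+F_0v-v'.$$
If $\varphi$ is a section of $\mathcal F'_d$, then $\varphi(w_0)\in\mathcal R_d$. Let $\partial_\xi$ be the invariant vector field attached to $\xi\in\mathfrak g'$. Taylor's formula gives
$$\varphi(\theta(z,z'))=\sum_{i\ge0}\frac{p^i}{i!}\,(\partial_{F_1v}^{\,i}\varphi)(w_0).$$
Invariant vector fields commute with translations by $V$, so they preserve $\mathcal F'_d$. The $i$-th term therefore lies in $(p^i/i!)\mathcal R_{d+i}$. Finally, $p^i/i!$ has valuation at least $i/2$. ∎

**4.3. Lemma.** *There are at least $2^{-8g}N$ elements $Q\in\Lambda$, linearly independent modulo $p$, such that*
$$Q(z,t;z',t')\equiv\Pi(\theta(z,z'),\,Ft-t')\cdot\Xi(z,t;z',t')\bmod p^k. \tag{4.3}$$
*Here $\Xi$ is a section modulo $p^k$ of the complementary line bundle, of degree $\le h$ in each of $t\in\mathfrak g$ and $t'\in\mathfrak g'$.*

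**Proof.** By Lemma 4.2, the transition functions of $\mathcal L'$ pull back to units of the sheaf of rings $\mathcal S_0$. We thus obtain an invertible $\mathcal S_0$-module
$$\mathcal N=(\mathcal L^n\boxtimes\mathcal L'^{4h})\otimes\theta^*\mathcal L'^{-h}.$$
Reduction of $\mathcal R$ modulo $p$ gives a homomorphism $\mathcal S_0\to\mathcal O_{Y_0}$, under which $\mathcal N$ becomes
$$\mathcal M=(\mathcal L^n\boxtimes\mathcal L'^{4h})\otimes\theta_-^*\mathcal L'^{-h}\cong(\mathcal L^{n-2ph}\boxtimes\mathcal L'^{2h})\otimes\theta_+^*\mathcal L'^{h}.$$
Here we used the theorem of the cube and $\mathrm{Frob}^*\mathcal L'=\mathcal L^p$. By (4.1), $\mathcal M$ is ample and has at least $\chi^2(n/2)^g(2h)^g$ independent sections.

Put $d=D/2=h+2k$. Filter $\mathcal S_d$ by its intersections with the ideals $p^i\mathcal R$. The successive quotients are $\mathcal R_{d+2i}/p$ for $0\le i<k$, and $\mathcal S_0$ acts on them through $\mathcal O_{Y_0}$. So $\mathcal N\otimes_{\mathcal S_0}\mathcal S_d$ is an iterated extension of the sheaves $\mathcal M\otimes\mathcal R_{d+2i}/p$. By 1.2 these have no $H^1$. Hence every section of $\mathcal M\otimes\mathcal R_d/p$ lifts to a section of $\mathcal N\otimes\mathcal S_d$.

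Lift a basis in this way, and multiply it by all monomials of degree $\le h$ in $t$ and of degree $\le h$ in $t'$. By (3.1), this gives at least $2^{-2g}2^{-2g}2^{-4g}N$ sections $\Xi$, linearly independent modulo $p$.

By Lemma 4.2, the coefficients of the right side of (4.3) are sections of $(\mathcal L^n\boxtimes\mathcal L'^{4h})\otimes\mathcal S_{d+h}$, and $\mathcal S_{d+h}\subset\mathcal R_D$. By the vanishing of $H^1$, the right side comes from an element $Q\in\Lambda$.

The first factor in (4.3) is non-zero modulo $p$, as one sees by putting $z=0$, $t=0$. Multiplication by it is therefore injective modulo $p$, and the $Q$ are independent. ∎

**4.4. Proof of Proposition 4.1.** Let
$$B=R\langle f,f'\rangle[u,u']/\bigl((u)^T+(u')^{T'}\bigr),$$
and let $w\in G^\circ(B)$, $w'\in G'^\circ(B)$ be the tautological points. Jets are values in $B[1/p]$. By (1.1) and (4.2), both $p\,\mathrm{Log}\,w$ and $\mathrm{Log}\,w'$ are integral. This proves the first assertion.

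Now take $Q$ as in (4.3), and put $w''=\mathrm{Fr}(w)-w'$. Our hypothesis on $p$ and (1.2) give, for every $j$,
$$\theta(jx+w,\ jx'+w')\equiv w''\bmod p^k,\qquad F\,\mathrm{Log}\,w-\mathrm{Log}\,w'=\mathrm{Log}\,w''.$$
Evaluate (4.3) first at the points $jx+w$, $jx'+w'$, and then substitute the logarithms for $t,t'$. We obtain
$$\mathrm{jet}_j(Q)\in p^{-h}\,\Pi(w'',\mathrm{Log}\,w'')\,B+p^{k-2h}B. \tag{4.4}$$

Modulo $p$, the map $\mathrm{Fr}$ covers Frobenius. So the $u'$-coordinates of $w''$ lie in the ideal
$$\mathfrak a=(p,\ u_1^p,\dots,u_g^p,\ u'_1,\dots,u'_g).$$
The relations in $B$ show that the elements of $\mathfrak a^i$ have valuation at least $i-T/p-T'\ge i-k/2$.

The expansion of $\Pi$ in Lemma 3.2 contains only terms of degree $i\ge k$ in $u'$. By (1.1), their coefficients have valuation $\ge-h\lfloor\log_pi\rfloor$. For large $p$ we have $i-h\lfloor\log_pi\rfloor\ge k$ for all $i\ge k$. Thus $\Pi(w'',\mathrm{Log}\,w'')$ has valuation $\ge k/2$.

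By (4.4), $\mathrm{jet}_j(Q)$ has valuation $\ge k/4$ when $h$ is large. It remains to complete the elements of Lemma 4.3 to a basis of $\Lambda$. ∎

## 5. The determinant

**5.1. Lemma.** *The coordinates and trivializations can be chosen so that the following holds. For large $n$, the space $\mathbf W$ has a basis which is integral at all primes beyond a bound depending only on $h$. There is also an integer $\mathfrak d\ge1$ such that $\mathfrak d$ times any coefficient of a jet of a basis vector is an algebraic integer, with all conjugates bounded by*
$$\exp\bigl(O(nS^2+T\log h)\bigr).$$
*The implied constant is independent of $h$ and $n$.*

**Proof.** The factor $W'(4h,D,2h)$ and its jets do not depend on $n$, so any fixed basis of it will do. We consider the other factor.

Let $X_0,X_1,\dots$ be a basis of $\Gamma(A,\mathcal L)$, and take $U$ inside $\{X_0\ne0\}$. By Eisenstein's theorem, after dividing $u$ by a rational integer we have $\mathcal O(U)\subset K\otimes\mathcal O_K[[u]]$. There is also $\rho\in(0,1)$ such that, for every complex embedding, these series and the series (1.1) converge on the closed polydisc of radius $\rho$.

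Fix a finite complete system of addition laws on $A$, given by bihomogeneous forms. By the quadraticity of heights, $j\pi(x)$ has projective coordinates $\mathbf a_j$ in $\mathcal O_K$ with all conjugates $\le\exp O(j^2+1)$. Choose an addition law $(A_i)$ valid at $(j\pi(x),0)$. The rule
$$X_i\mapsto A_i(\mathbf a_j,X/X_0)$$
defines a map from the translate of $\mathcal L$ to $\mathcal O_U$ which is an isomorphism at $0$. This is our trivialization.

The module $\bigoplus_{n\ge0}\Gamma(A,\mathcal L^n\otimes\mathcal F_D)$ is finitely generated over $K[X_0,X_1,\dots]$. Fix homogeneous generators. Choose a basis of $W(n,D,2h)$ among the products of a generator, a monomial in the $X_i$, and a monomial in $t$. It has the required integrality.

The $j$-th expansion of a basis vector is a product of three kinds of factors: at most $n$ series $A_i(\mathbf a_j,X/X_0)$; one element of a finite subset of $\mathcal O(U)[f]$ depending only on $h$; and at most $2h$ coordinates of (1.1). By Cauchy's inequality, the conjugates of its coefficients of degree $<T$ in $u$ are at most $C(h)\rho^{-T}\exp O(nS^2)$.

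The first two kinds of factors have a common denominator of size $C(h)\exp O(n)$. Up to a constant depending on $h$, the logarithms contribute denominators $m_1m_2\cdots$ with at most $2h$ factors, where $m_1\ge m_2\ge\cdots$ and $\sum m_i<T$. Then $m_i\le T/i$, so all these denominators divide
$$\prod_{i=1}^{2h}\mathrm{lcm}(1,2,\dots,\lfloor T/i\rfloor).$$
By Chebyshev's bound, this number is $\exp O(T\log h)$. ∎

**5.2. Proof of Theorem 2.6.** Write the evaluation map in the basis of Lemma 5.1. By Proposition 3.4, it has a non-zero minor $M$ of order $N$. The number $\mathfrak d^NM$ is an algebraic integer. Since $\log N\ll n$ for large $n$, Lemma 5.1 gives
$$\log\bigl|\mathrm{Norm}_{K/\mathbf Q}(\mathfrak d^NM)\bigr|\ll N(nS^2+T\log h).$$

Let $p\in\Sigma_k$ satisfy (4.1). Our basis lies in $\Lambda$, so $M$ is a multiple of the corresponding minor for the basis of Proposition 4.1. Its valuation at the chosen embedding is therefore at least
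$$N(2^{-8g-2}k-2h)\ge2^{-8g-3}kN .$$

Put $n=8hX$, where $X$ is a large integer, and sum over these primes. Recall that $k\gg h^3$, and that both $S^2$ and $\tau$ are $\ll h^{4g/(2g+1)}$. We obtain
$$\sum_{p\in\Sigma_k,\ X<p\le2X}\log p\ \ll\ \frac{hX}{k}\,(S^2+\tau\log h)\ \ll\ X\,h^{-2/(2g+1)}\log h .$$
This holds for all large $X$. Hence $\Sigma_k$ has upper density $\ll h^{-2/(2g+1)}\log h$.

Given a large $e$, take the largest $h$ with $k\le e$. Then $h\gg e^{1/3}$ and $\Sigma_e\subset\Sigma_k$. So the upper density of $\Sigma_e$ is
$$\ll e^{-2/(6g+3)}\log e\ll e^{-1/(3g+2)}.$$
Small values of $e$ are covered by increasing the constant. ∎

**5.3. Remark.** Over a function field, the momentum is a rational function of the position and its derivative. An algebraic solution of the second order equation therefore lifts to an algebraic section of the phase space.

In arithmetic this fails: the lift given by Proposition 2.2.1 depends on $p$, and there is no reason for it to be algebraic. Thus Theorem 2.5 does not cover the equation (2.3) when only $P$ is assumed algebraic. For $\alpha_j=0$, the missing statement is a bound for the valuation of $\psi(P)$ at most primes. Our estimates also give no information for small $e$, such as $e=2$.
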